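\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}\newcommand{\fT}{\mathfrak T}
\newcommand{\bA}{\boldsymbol A}\newcommand{\bD}{\boldsymbol D}\newcommand{\bH}{\boldsymbol H}
\newcommand{\bP}{\boldsymbol P}\newcommand{\bQ}{\boldsymbol Q}\newcommand{\bT}{\boldsymbol T}
\newcommand{\bU}{\boldsymbol U}\newcommand{\bV}{\boldsymbol V}\newcommand{\bL}{\boldsymbol\Lambda}
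\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Op}{Op}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Trace formulas under minimal hypotheses]{Trace Formulas for non-Fredholm Operators under Minimal Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(t)$, $t\in[-\infty,\infty]$, be a norm continuous path of self-adjoint operators with a common domain and endpoints $A_\pm$. Put $\bD=d/dt+\bA$, $\bH_1=\bD^*\bD$ and $\bH_2=\bD\bD^*$. We prove that Pushnitski's formula
\[
\xi(\lambda;\bH_2,\bH_1)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}}
\]
holds whenever the two spectral shift functions exist. No differentiability, commutator, or Schatten class condition is imposed on the path. Likewise, the principal trace formula holds whenever its two sides are defined, up to an integer that vanishes for relatively compact perturbations.

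We also show that both spectral shift functions exist if $\psi(A(\cdot))$ has bounded variation in trace norm for all test functions $\psi$. A quantitative form of this result gives heat and resolvent trace formulas for higher-order relatively trace class perturbations, with the optimal power of the resolvent and with no smoothness assumption.
\end{abstract}
\maketitle

\section{Introduction and Review}\label{s1}

For a path of self-adjoint operators with compact resolvent and invertible endpoints, the index of $d/dt+A(t)$ is the spectral flow \cite{APS76,RS95}. When the essential spectrum reaches zero, neither quantity is defined. Their equality is then replaced by a trace formula and by a relation between two spectral shift functions. These identities have been proved under successively weaker assumptions on $A'(t)$. We show that no such assumption is needed.

\subsection{The Model Operator.}
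We work throughout in the following setting.

\begin{hypothesis}\label{h}
The operators $A(t)$, $t\in\Rb=[-\infty,\infty]$, are self-adjoint in a separable Hilbert space $\cH$ and have a common domain $\cH_1$. The map $t\mapsto A(t)\in\cB(\cH_1,\cH)$ is norm continuous on $\Rb$, where $\cH_1$ carries the graph norm of $A_-$. Here $A_\pm=A(\pm\infty)$.
\end{hypothesis}

In $L^2(\R;\cH)$ let $(\bA x)(t)=A(t)x(t)$ and
\[
\bD=\frac d{dt}+\bA,\quad \dom(\bD)=W^{1,2}(\R;\cH)\cap L^2(\R;\cH_1),\qquad \bH_1=\bD^*\bD,\quad \bH_2=\bD\bD^*.
\]
With $g_z(x)=x(x^2-z)^{-1/2}$, $z\in\C\setminus[0,\infty)$, the \emph{principal trace formula} and \emph{Pushnitski's formula} read
\begin{gather}
\tr\big((\bH_2-z)^{-1}-(\bH_1-z)^{-1}\big)=\frac1{2z}\tr\big(g_z(A_+)-g_z(A_-)\big),\label{PTF}\\
\xi(\lambda;\bH_2,\bH_1)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}}.\label{Push}
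\end{gather}

Pushnitski \cite{Pu08} proved both when $\int\|A'(t)\|_1dt<\infty$. Gesztesy, Latushkin, Makarov, Sukochev and Tomilov \cite{GLMST11} weakened this to $\int\|A'(t)\jb{A_-}^{-1}\|_1dt<\infty$, and the consequences for the Witten index were drawn in \cite{CGPST17}. A relative Hilbert--Schmidt setting was treated in \cite{CGLS16}. The main theorem of Carey, Gesztesy, Grosse, Levitina, Potapov, Sukochev and Zanin \cite{CGG16} is \eqref{PTF} for $A(t)=-i\,d/dx+\theta(t)\Phi(x)$, where $\Phi\in W^{1,1}$ and $\Phi'$ is bounded.

Two later papers go further. Carey, Levitina, Potapov and Sukochev \cite{CLPS22} obtained \eqref{Push} and a heat kernel version of \eqref{PTF} for bounded perturbations with $A'(t)\jb{A_-}^{-p}$ trace class for some $p$. They need an iterated commutator condition whose order grows with $p$. Their result is applied to massless Dirac operators in \cite{CGLNSZ23}. F\"urst and Kevo \cite{FK26} recently proved the heat kernel formula for unbounded perturbations that need not be relatively compact. They assume, for some $\alpha>1$, that
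\[
\int\|\jb{A_-}^{-1/2}A'(t)\jb{A_-}^{1/2-\alpha}\|_1\,dt<\infty,
\]
that the operators $\jb{A(t)}^\alpha$ have a common domain with uniformly equivalent graph norms, and that $A(\cdot)$ is absolutely continuous, with local bounds on $A'$, in the associated scale of spaces.

In these papers one set of assumptions gives both the existence of the two sides and their equality. We treat the two questions separately.

\subsection{The Generalized Pushnitski Formula.}
Call a pair $(S,T)$ of self-adjoint operators \emph{comparable} on an open interval $I$ if $f(S)-f(T)$ is trace class for every $f\in C_0^\infty(I)$. This is exactly the condition for the existence of a spectral shift function on $I$, that is, of $\xi\in L^1_{\rm loc}(I)$ with
\begin{equation}\label{Krein}
\tr(f(S)-f(T))=\int f'(\nu)\,\xi(\nu;S,T)\,d\nu,\qquad f\in C_0^\infty(I).
\end{equation}
The function is unique up to a constant. As usual, $\xi(\lambda;\bH_2,\bH_1)=0$ for $\lambda<0$. For $(A_+,A_-)$ the constant is fixed by the path, in the same way as the spectral flow (Section \ref{s3}). This normalization uses the condition
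\begin{equation}\label{C}
(A(t)-i)^{-1}-(A_--i)^{-1}\ \text{ is compact for all } t\in\Rb.\tag{C}
\end{equation}

\begin{theorem}\label{T1}
Assume Hypothesis \ref{h}. If $(A_+,A_-)$ and $(\bH_2,\bH_1)$ are comparable on $\R$, then \eqref{C} holds, and \eqref{Push} holds for a.e.\ $\lambda>0$.

More generally, let $0<E\le\infty$ and assume \eqref{C}. If $(A_+,A_-)$ is comparable on $(-E,E)$ and $(\bH_2,\bH_1)$ is comparable on $(-\infty,E^2)$, then \eqref{Push} holds for a.e.\ $\lambda\in(0,E^2)$.
\end{theorem}

\subsection{The Principal Trace Formula.}
The corresponding statement for \eqref{PTF} is as follows.

\begin{theorem}\label{T2}
Assume Hypothesis \ref{h}, and suppose that the two operators under the traces in \eqref{PTF} are trace class for $z=-1$. Then they are trace class for all $z\in\C\setminus[0,\infty)$, and there is an integer $N$ with
\[
\tr\big((\bH_2-z)^{-1}-(\bH_1-z)^{-1}\big)=\frac1{2z}\tr\big(g_z(A_+)-g_z(A_-)\big)+\frac Nz .
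\]
If $A(t)-A_-$ is $A_-$-compact for every $t\in\Rb$, then $N=0$.
\end{theorem}

We turn to existence. Write $\Var_1$ for the total variation over $\Rb$ in trace norm. The letter $L$ always runs through $1,2,4,8,\dots$.

\begin{theorem}\label{T3}
Assume Hypothesis \ref{h}.

$(i)$ Let $0<E\le\infty$, and assume \eqref{C} if $E<\infty$. If $\Var_1\psi(A(\cdot))<\infty$ for all $\psi\in C_0^\infty((-E,E))$, then \eqref{C} and both comparability conditions of Theorem \ref{T1} hold.

$(ii)$ Let $m>0$ and suppose that
\begin{equation}\label{Vm}
\sum_L L^{-m}\Var_1\psi(A(\cdot)/L)<\infty\quad\text{for all }\psi\in C_0^\infty(\R).\tag{V$_m$}
\end{equation}
Then $\int\jb\nu^{-m-1}|\xi(\nu;A_+,A_-)|\,d\nu<\infty$. If $f\in C^\infty([0,\infty))$ satisfies $f^{(n)}(\lambda)=O(\lambda^{-m/2-n})$ at infinity for all $n\geq0$, then $f(\bH_2)-f(\bH_1)$ is trace class and
\begin{equation}\label{TF}
\tr\big(f(\bH_2)-f(\bH_1)\big)=\frac1\pi\iint_{\R^2}f'(\nu^2+\tau^2)\,\xi(\nu;A_+,A_-)\,d\nu\,d\tau .
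\end{equation}
\end{theorem}

In $(ii)$ one may take $f(\lambda)=(\lambda-z)^{-k}$ with $2k\ge m$. The choice $f(\lambda)=e^{-s\lambda}$ gives
\[
\tr\big(e^{-s\bH_1}-e^{-s\bH_2}\big)=(s/\pi)^{1/2}\int_\R e^{-s\nu^2}\xi(\nu;A_+,A_-)\,d\nu,\qquad s>0.
\]

\begin{proposition}\label{P}
Assume Hypothesis \ref{h} and put $B(t)=A(t)-A_-$. Condition \eqref{Vm} holds in each of the following cases.

$(i)$ $B(\cdot)\jb{A_-}^{-1}$ has bounded variation in operator norm, $\Var_1\big(\jb{A_-}^{-\beta}B(\cdot)\jb{A_-}^{\beta-p}\big)<\infty$ for some $p>1$ and $0\le\beta<1$, and $m=p-1$.

$(ii)$ $\sup_t\|\jb{A_-}^{p}\jb{A(t)}^{-p}\|<\infty$ and $\Var_1\big(\jb{A_-}^{-1}B(\cdot)\jb{A_-}^{-p}\big)<\infty$ for some $p\ge1$, and $m>p$.
\end{proposition}

Case $(i)$ removes the commutator and boundedness assumptions of \cite{CLPS22}, and it puts no condition on the domains of higher powers of $A(t)$. Case $(ii)$ with $p=\alpha$ contains the hypotheses of \cite{FK26}. For $p=1$ its first condition is automatic, and it covers \cite{Pu08,GLMST11,CGG16}.

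Appendix \ref{sA} shows that $N\ne0$ can occur, that \eqref{C} is needed when $E<\infty$, that norm resolvent continuity cannot replace Hypothesis \ref{h} in Theorem \ref{T3}, and that the range $2k\ge p-1$ obtained in case $(i)$ is optimal. The conditions of Theorem \ref{T3} are sufficient; we do not claim that they are necessary.

The proofs do not use the earlier trace formulas. They adapt several known ideas. The right-hand side of \eqref{Push} is an average over a circle, as in the Helton--Howe and Carey--Pincus theory of almost commuting operators \cite{HH73,CP77}, and the calculus of Section \ref{s2} is of that type. The normalization of $\xi$ follows the winding number description of spectral flow \cite{BLP05,Wa07}; see \cite{AS08} for spectral shift functions under local trace class conditions. In Section \ref{s5} we identify the trace with a Chern character \cite{Co94} and compute it by a homotopy, as in the theory of electric polarization \cite{KV93}. Existence of the trace supplies enough regularity for this, because of the identities \eqref{key}.

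\subsection{Notation.}
We write $\cB$, $\cB_\infty$, $\cB_1$ for the bounded, compact and trace class operators, $\|\cdot\|_1$ for the trace norm, and $\jb x=(1+x^2)^{1/2}$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. For a path $T(\cdot)$, the symbol $\bT$ denotes the multiplication operator in $L^2(\R;\cH)$. We abbreviate $\xi(\nu)=\xi(\nu;A_+,A_-)$. Constants $C$ may change from line to line.

\section{Preliminaries}\label{s2}

\subsection{The Setup.}
Let $\bP=-i\,d/dt$ and $\cK=L^2(\R;\cH)\otimes\C^2$. Put $\bL=(1+\bP^2+\bA_-^2)^{1/2}$ and $\cK_1=\dom(\bL)$. The duals of $\cK_1$ and $\cH_1$ are $\cK_{-1}\supset\cK$ and $\cH_{-1}\supset\cH$. By compactness of $\Rb$, the graph norms of the $A(t)$ are uniformly equivalent. The following lemma is standard (cf.\ \cite{Ra04,vdD19}).

\begin{lemma}\label{sa}
The operator $\bQ=\sigma_1\bA+\sigma_2\bP$ is self-adjoint on $\cK_1$.
\end{lemma}
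\begin{proof}
For fixed $s$, the operator $\bQ^{[s]}=\sigma_1A(s)+\sigma_2\bP$ is self-adjoint on $\cK_1$, and its square is $A(s)^2+\bP^2$. Choose finitely many points $s_k$ and smooth real functions $\varphi_k$ with $\varphi_k'\in C_0^\infty$ and $\sum\varphi_k^2=1$, such that $\|(A(t)-A(s_k))(A(s_k)-i)^{-1}\|\le1/2$ on $\supp\varphi_k$. For real $|\mu|\ge1$, the operator $G=\sum\varphi_k(\bQ^{[s_k]}-i\mu)^{-1}\varphi_k$ maps $\cK$ into $\cK_1$, and $\|(\bQ-i\mu)G-1\|\le 1/2+C/|\mu|$. Thus the symmetric operator $\bQ$ has $\bQ-i\mu$ onto for large $|\mu|$.
\end{proof}

It follows that $\bQ=\left(\begin{smallmatrix}0&\bD^*\\ \bD&0\end{smallmatrix}\right)$, that $\bQ^2=\bH_1\oplus\bH_2$, and that
\begin{equation}\label{ell}
\|\bP x\|+\|\bA x\|\le c_0\|(\bQ\pm i)x\|,\qquad x\in\cK_1 .
\end{equation}
Let $\bQ_L$ be the operator built from the path $A_L(t)=L^{-1}A(t/L)$. By a dilation, $\bQ_L$ is unitarily equivalent to $\bQ/L$, and \eqref{ell} holds for $A_L$ with the same $c_0$.

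\subsection{A Symbol Calculus.}
Let $\kappa(\tau)=(\tau-i)/(\tau+i)$ and $\bV=\kappa(\bP)=1-2\int_0^\infty e^{-s}e^{is\bP}ds$. For a norm continuous path $T\colon\Rb\to\cB(\cH)$ this formula gives
\begin{equation}\label{com1}
\|[\bV,\bT]\|\le2\int_0^\infty e^{-s}\sup_t\|T(t+s)-T(t)\|\,ds .
\end{equation}
The commutator of $\bV$ with the indicator function of $(s,\infty)$ has kernel $-2e^{t-t'}1_{t<s<t'}$. In $L^2(\R)$ it therefore has rank one and norm one. Approximating $T$ uniformly by step functions, we find that $[\bV,\bT]$ is compact if all $T(t)-T(-\infty)$ are compact, and that
\begin{equation}\label{com2}
\|[\bV,\bT]\|_1\le\Var_1T .
\end{equation}

A \emph{phase of width} $a>0$ is a function $u=e^{i\vartheta}$, where $\vartheta$ is smooth, $\vartheta=0$ on $(-\infty,-a]$, $\vartheta'>0$ on $(-a,a)$, and $\vartheta=2\pi$ on $[a,\infty)$. Fix one, and let $U(t)=u(A(t))$. A \emph{symbol} is a function $F(\nu,\tau)=\widetilde F(u(\nu),\kappa(\tau))$ with $\widetilde F\in C^\infty(\T^2;\C^{2\times2})$. Every element of $C_0^\infty((-a,a)\times\R;\C^{2\times2})$ is a symbol. Using the Fourier coefficients $F_{kl}$ of $\widetilde F$, set
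\[
\Op(F)=\sum_{k,l\in\Z}F_{kl}\,\bU^k\bV^l .
\]
Since $\|[\bU^k,\bV^l]\|_1\le|kl|\,\|[\bU,\bV]\|_1$, estimate \eqref{com2} gives
\begin{equation}\label{calc}
\begin{split}
\|\Op(F)\Op(G)-\Op(FG)\|_1&\le C\|\widetilde F\|_{C^4}\|\widetilde G\|_{C^4}\Var_1U,\\
\|\Op(F)^*-\Op(F^*)\|_1&\le C\|\widetilde F\|_{C^4}\Var_1U .
\end{split}
\end{equation}

Put $q(\nu,\tau)=\sigma_1\nu+\sigma_2\tau$, so that $q^2=\nu^2+\tau^2$. Let $z=\pm i$, $R=(\bQ-z)^{-1}$ and $\rho=(\bP+i)^{-1}=(1-\bV)/(2i)$. By \eqref{ell}, $R(\bP+i)$ extends to an operator $Y$ with $\|Y\|\le c_0+1$. On $\dom(\bA)$ we have $1=R(\sigma_1\bA-i\sigma_2-z)+Y\sigma_2$. Apply this to $\psi(\bA)\rho$, where $\psi\in C_0^\infty(\R)$, and use $Y\rho=R$:
\begin{equation}\label{basic}
\psi(\bA)\rho=R\big\{(\sigma_1\bA-i\sigma_2-z)\psi(\bA)\rho+\sigma_2\psi(\bA)\big\}+Y\sigma_2[\psi(\bA),\rho].
\end{equation}
The braces correspond to the function $(q-z)\psi(\nu)(\tau+i)^{-1}$.

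For $f\in C_0^\infty((-a,a))$ put $\Delta_L(f)=f(\bQ_L)-\Op_L(f(q))$, where $\Op_L$ refers to the path $A_L$.

\begin{lemma}\label{cpt}
Assume \eqref{C}. Then every $\Delta_L(f)$ is compact, and $\|\Delta_L(f)\|\to0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
We work in the $C^*$-algebra of bounded sequences of operators indexed by $L$, modulo norm null sequences of compact operators. The resolvent identity gives
\[
\|(A_L(t)-i)^{-1}-(A_L(s)-i)^{-1}\|\le C\|A(t/L)-A(s/L)\|_{\cB(\cH_1,\cH)} .
\]
By \eqref{C}, \eqref{com1} and uniform continuity, the classes of $(\bA_L-i)^{-1}$ and $\bV$ commute. Their joint functional calculus is a $*$-homomorphism $\pi$ on $C(\dot\R\times\dot\R;\C^{2\times2})$, where $\dot\R$ is the one-point compactification. For a symbol $F$, $\pi(F)$ is the class of $\Op_L(F)$.

Let $r$ be the class of $(\bQ_L-z)^{-1}$, and let $F$ be continuous with compact support in $\R^2$. Choose $\psi$ with $\psi F=F$, and multiply \eqref{basic} on the right by $\pi((\tau+i)(q-z)^{-1}F)$. This gives $r\pi(F)=\pi((q-z)^{-1}F)$.

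Take $F_n=\chi(\nu/n)\chi(\tau/n)$, where $\chi$ is a cutoff function equal to $1$ on $[-1,1]$. By \eqref{ell}, $\|r-r\pi(F_n)\|\le C/n$. Hence $r=\pi((q-z)^{-1})$ for $z=\pm i$. By the Stone--Weierstrass theorem, the class of $f(\bQ_L)$ is $\pi(f(q))$.
\end{proof}

\section{The Right-Hand Side of the Trace Formula}\label{s3}

We use Krein's theorem for unitary operators \cite[Ch.~8]{Ya92}. It states that if $U_+-U_-\in\cB_1$, there is a real $\eta\in L^1(0,2\pi)$, unique up to a constant, with
\begin{equation}\label{KU}
\tr(U_+^n-U_-^n)=in\int_0^{2\pi}e^{in\omega}\eta(\omega)\,d\omega,\qquad n\in\Z .
\end{equation}
Applied to translated phases of $S$ and $T$, it yields \eqref{Krein} for every comparable pair.

Call a norm continuous path $U$ of unitaries on $\Rb$ \emph{admissible} if all $U(t)-U_-$ are compact and $U_+-U_-\in\cB_1$. Call it \emph{rectifiable} if moreover $\Var_1U<\infty$. A rectifiable path has one-sided limits in trace norm, so it is trace norm continuous. Its \emph{winding} is the Riemann--Stieltjes integral
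\[
w(U)=-i\int\tr(U^*dU),
\]
which is the increment of a continuous argument of $\det(U(t)U_-^*)$. Two rectifiable paths with the same endpoints and at uniform distance less than $2$ have the same winding. Indeed, $\tr\log(U_1U_2^*)$ is then continuous and vanishes at both ends.

\begin{lemma}\label{appr}
Identify $\Rb$ with $[0,1]$. An admissible path $U$ is a uniform limit of paths $\widetilde U$ of unitaries with the same endpoints, such that $\widetilde U-U_-$ is piecewise $C^1$ in $\cB_1$. If $U_\pm-1\in\cB(\cH_{-1},\cH_1)$, then $\widetilde U-1$ can also be taken piecewise $C^1$ in that space.
\end{lemma}
\begin{proof}
Take a fine partition. At its interior points replace $U(t)-U_-$ by a nearby finite rank operator in $\cB(\cH_{-1},\cH_1)$. Interpolate linearly to get $W(t)$, and put $\widetilde U=W(W^*W)^{-1/2}$. The operator $W^*W-1$ is small in operator norm, so the power series for $(W^*W)^{-1/2}-1$ converges, together with its derivative, in each of the two spaces.
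\end{proof}

Thus $w$ extends to admissible paths, and it is invariant under homotopies with fixed endpoints. Also $e^{iw(U)}=\det(U_+U_-^*)$. We fix the constant in $\eta$ by requiring $\int\eta=w(U)$.

\begin{lemma}\label{form}
If $U$ is rectifiable, then $\|\eta\|_{L^1}\le\Var_1U$, and for $h_1,h_2\in C^\infty(\T)$,
\begin{equation}\label{oneform}
\int\tr\big(h_1(U)\,dh_2(U)\big)=\int_0^{2\pi}h_1(e^{i\omega})\,\frac{d h_2(e^{i\omega})}{d\omega}\,\eta(\omega)\,d\omega .
\end{equation}
\end{lemma}
\begin{proof}
In the Riemann--Stieltjes sums, terms quadratic in the increments of $U$ tend to zero. Hence $\int\tr(U^kdU^l)=l\int\tr(U^{k+l-1}dU)$. For $k+l\ne0$ this equals $\frac l{k+l}\tr(U_+^{k+l}-U_-^{k+l})$, and for $k+l=0$ it equals $il\,w(U)$. So \eqref{oneform} holds for monomials, by \eqref{KU}, and in general by Fourier expansion. Taking $h_2(\zeta)=\zeta$ gives the $L^1$ bound.
\end{proof}

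Now assume \eqref{C}, and let $(A_+,A_-)$ be comparable on $(-E,E)$. For a phase of width $a<E$, the path $u(A(\cdot))$ is admissible. We define $\xi=\eta\circ\vartheta$ on $(-a,a)$. This is the solution of \eqref{Krein} on $(-a,a)$ normalized by
\begin{equation}\label{norm}
\int\vartheta'(\nu)\,\xi(\nu)\,d\nu=w\big(u(A(\cdot))\big).
\end{equation}

The definition does not depend on the phase. To see this, let $u_1,u_2$ have widths $a_1<a_2<E$, so that $u_1=h\circ u_2$ with $h\colon\T\to\T$ smooth. If $\widetilde U$ is a rectifiable approximation of $u_2(A(\cdot))$, then $h(\widetilde U)$ is one of $u_1(A(\cdot))$. By \eqref{oneform}, the function $\xi$ defined with $u_2$ satisfies \eqref{norm} for $u_1$. Thus $\xi$ is well defined on $(-E,E)$.

\section{The Left-Hand Side of the Trace Formula}\label{s4}

\subsection{The Trace Class Estimate.}
Fix a phase $u$ of width $a$, and put $v_L=\Var_1u(A(\cdot)/L)$.

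\begin{proposition}\label{est}
Assume \eqref{C} and let $0<b<a$. Let $f$ be smooth with support in $[-b,b]$. If $v_L<\infty$, then $\Delta_L(f)\in\cB_1$. There are $C$ and $L_0$, independent of $f$, with
\[
\|\Delta_L(f)\|_1\le Cv_L\|f\|_{C^6},\qquad L\ge L_0 .
\]
\end{proposition}
\begin{proof}
We drop the index $L$; all constants are independent of it. Fix $b<b_1<a$ and $\psi\in C_0^\infty((-a,a))$ equal to $1$ on $[-b_1,b_1]$. Let $F$ be a symbol supported in the disc of radius $b_1$. By \eqref{com2} and Fourier expansion, $\|[\psi(\bA),\rho]\|_1\le Cv$. Multiply \eqref{basic} on the right by $\Op((\tau+i)(q-z)^{-1}F)$ and use \eqref{calc}:
\[
\|(\bQ-z)^{-1}\Op(F)-\Op((q-z)^{-1}F)\|_1\le Cv\|F\|_{C^4},\qquad z=\pm i .
\]
The same bound therefore holds with $\kappa^{\pm1}$ in place of the resolvent. Since $\|\kappa(q)^nF\|_{C^4}\le C\jb n^4\|F\|_{C^4}$, a telescoping sum gives
\[
\|\kappa(\bQ)^n\Op(F)-\Op(\kappa(q)^nF)\|_1\le Cv|n|^5\|F\|_{C^4},\qquad n\in\Z .
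\]
A smooth $h$ supported in $[-b_1,b_1]$ has an expansion $h=\sum h_n\kappa^n$ with $\sum\jb n^5|h_n|\le C\|h\|_{C^6}$. Hence $\|h(q)\|_{C^4}\le C\|h\|_{C^6}$ and
\begin{equation}\label{mult}
\|h(\bQ)\Op(F)-\Op(h(q)F)\|_1\le Cv\|h\|_{C^6}\|F\|_{C^4}.
\end{equation}
By taking adjoints and using \eqref{calc}, the same estimate holds for $\Op(F)h(\bQ)-\Op(Fh(q))$.

Fix a smooth $\chi$ supported in $[-b_1,b_1]$ and equal to $1$ on $[-b,b]$. Since $f\chi=f$,
\[
\Delta(f)\big(1-\Delta(\chi)\big)=\big\{\Op(f(q))\chi(\bQ)-\Op(f(q))\big\}+\Delta(f)\Op(\chi(q)).
\]
By \eqref{mult}, its adjoint form and \eqref{calc}, the right-hand side has trace norm at most $Cv\|f\|_{C^6}$. By Lemma \ref{cpt}, $1-\Delta(\chi)$ is Fredholm, so it is invertible modulo finite rank operators. Thus $\Delta(f)\in\cB_1$. For large $L$ the same lemma gives $\|\Delta(\chi)\|\le1/2$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, except for \eqref{TF}]
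If $E=\infty$, condition \eqref{C} follows by approximating $(\nu-i)^{-1}$ uniformly by test functions. Comparability of $(A_+,A_-)$ is immediate. If $f(x)=k(x^2)$, then $f(q)$ is scalar. The two diagonal blocks of $\Op_L(f(q))$ then coincide, so
\[
\|k(\bH_2/L^2)-k(\bH_1/L^2)\|_1\le\|\Delta_L(f)\|_1 .
\]
Proposition \ref{est} with $L=1$ proves $(i)$.

For $(ii)$ take $a=4$ and $b=2$. Let $\chi$ be smooth and even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $f_1(x)=f(x^2)\chi(x)$ and $f_L(x)=f(L^2x^2)(\chi(x)-\chi(2x))$ for $L\ge2$. Then $\|f_L\|_{C^6}\le CL^{-m}$, and $f(x^2)=\sum_Lf_L(x/L)$ uniformly. By Proposition \ref{est} and \eqref{Vm}, the corresponding series for $f(\bH_2)-f(\bH_1)$ converges in trace norm. Finally, Lemma \ref{form} for the phase $u(\cdot/L)$ gives $\int_{-2L}^{2L}|\xi|\le CLv_L$. Hence $\int\jb\nu^{-m-1}|\xi|\le C\sum L^{-m}v_L<\infty$.
\end{proof}

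\subsection{Relatively Trace Class Perturbations.}

\begin{proof}[Proof of Proposition \ref{P}]
Let $S,T$ be self-adjoint with the same domain, $\psi\in C_0^\infty(\R)$, and $\chi$ a bounded Borel function of compact support. Write $\psi(S)-\psi(T)$ as an integral of resolvent differences by the Helffer--Sj\"ostrand formula. Since $\chi(T)$ commutes with the resolvent of $T$,
\begin{equation}\label{HS}
\|(\psi(S)-\psi(T))\chi(T)\|_1\le C_\psi\|(S-i)^{-1}(S-T)\chi(T)\|_1 .
\end{equation}
Now take a real $\chi\in C_0^\infty(\R)$ with $\chi\psi=\psi$. Then
\[
\psi(S)-\psi(T)=(\psi(S)-\psi(T))\chi(T)+\psi(S)(\chi(S)-\chi(T)).
\]
Apply \eqref{HS} to the first term and to the adjoint of the second. The operators $(A(r)-iL)^{-1}(A_--iL)$ are bounded uniformly in $r$ and $L$. So, with $Y=A(s)-A(t)$,
\begin{equation}\label{inc}
\|\psi(A(s)/L)-\psi(A(t)/L)\|_1\le C\max_{r\in\{s,t\}}\|(A_--iL)^{-1}Y\chi(A(r)/L)\|_1 .
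\end{equation}
In case $(ii)$, the right-hand side is at most $CL^p\|\jb{A_-}^{-1}Y\jb{A_-}^{-p}\|_1$. This proves that case.

In case $(i)$, fix a real $\chi_1\in C_0^\infty(\R)$ with $\chi_1\chi=\chi$. Let $S=A(r)/L$ and $\Pi=1_{[-KL,KL]}(A_-)$. Choose $K$, independently of $r$ and $L$, so large that $\|(1-\Pi)\chi_1(S)\|\le1/2$. Put $n_L(Y)=\|(A_--iL)^{-1}Y\Pi\|_1$. The operator $X=(1-\Pi)\chi(S)$ satisfies
\[
X=(1-\Pi)\chi_1(S)X+(1-\Pi)\big(\chi_1(S)-\chi_1(A_-/L)\big)\Pi\chi(S).
\]
By \eqref{HS}, $\|X\|_1\le Cn_L(B(r))$. The norm on the right of \eqref{inc} is thus at most
\[
Cn_L(Y)+C\|Y\jb{A_-}^{-1}\|\,n_L(B(r)).
\]
Therefore $\Var_1\psi(A(\cdot)/L)\le CN_L$, where $N_L$ is the variation of $B(\cdot)$ in the seminorm $n_L$. Finitely many $N_L$ can be approximated on a common partition. So it suffices to prove, for symmetric $Y$, that
\begin{equation}\label{dy}
\sum_LL^{1-p}n_L(Y)\le C\|Z\|_1,\qquad Z=\jb{A_-}^{-\beta}Y\jb{A_-}^{\beta-p}.
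\end{equation}
Let $P_k$, $k\geq0$, be the spectral projection of $\jb{A_-}$ for $[2^k,2^{k+1})$, and $y_{lk}=\|P_lYP_k\|_1=y_{kl}$. Then $n_L(Y)\le C\sum 2^{-\max(k,l)}y_{lk}$, summed over all $l$ and over $2^k\le CL$. Since $p>1$, the left-hand side of \eqref{dy} is at most
\[
C\sum_{k,l}2^{-k(p-1)-\max(k,l)}y_{lk}\le C\sum_{l\ge k}2^{-k(p-1)-l}y_{lk}\le C\sum_{l\ge k}2^{-(1-\beta)(l-k)}\|P_lZP_k\|_1 .
\]
For each $d\geq0$ we have $\sum_k\|P_{k+d}ZP_k\|_1\le\|Z\|_1$. This proves \eqref{dy}.
\end{proof}

\begin{remark}
Let $A_-$ be the free Dirac operator on $\R^d$, with or without mass, and $A(t)=A_-+\theta(t)\Phi$. Suppose that $\theta$ is real, continuous and of bounded variation with limits $0$ and $1$, and that $\Phi$ is Hermitian with entries in $L^\infty\cap\ell^1(L^2)$. Then $\Phi\jb{A_-}^{-p}\in\cB_1$ for $p>d$ \cite[Theorem~4.5]{Si05}, so \eqref{Vm} holds for all $m>d-1$. No derivatives of $\Phi$ are required.\hfill$\diamond$
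\end{remark}

\section{Proof of the Trace Formulas}\label{s5}

In Subsections \ref{ss1} and \ref{ss2} nothing is assumed about the variation of the path.

\subsection{An Algebra with a Trace.}\label{ss1}
Put $\fB=\cB(\cK_{-1},\cK_1)$ and $\fL=\cB_1(\cK_1,\cK_{-1})$. Thus $X\in\fB$ means that $\bL X\bL$ is bounded, and $Z\in\fL$ means that $\bL^{-1}Z\bL^{-1}$ is trace class. Let $\Pi_n=1_{[0,n]}(\bL)$. On $\fT=\cB_1(\cK_1)+\cB_1(\cK_{-1})\subset\fL$ define
\[
\Tr Z=\lim_{n\to\infty}\tr(\Pi_nZ\Pi_n).
\]
This is the usual trace on each of the two summands. Consequently $XZ,ZX\in\fT$ and $\Tr(XZ)=\Tr(ZX)$ in two cases: if $X\in\fB$ and $Z\in\fL$, and if $X$ is bounded on both $\cK_{\pm1}$ and $Z\in\fT$.

Let $e_y$ be multiplication by $e^{iyt}$. It is a strongly continuous group on $\cK$ and on $\cK_{\pm1}$. Set
\[
\alpha_s(X)=e^{is\bP}Xe^{-is\bP},\qquad \partial X=i[\bP,X],\qquad\beta_y(X)=e_{-y}Xe_y .
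\]
Then $\beta_y(\bP)=\bP+y$, so $\beta_y$ commutes with $\alpha_s$ and $\partial$. Let $\fA$ consist of those $X\in\fB$ for which
\begin{itemize}
\item[(a)] $y\mapsto\beta_y(X)$ is $C^1$ in $\fB$, with derivative $\delta X$ at $y=0$;
\item[(b)] $\partial X\in\fL$;
\item[(c)] $\alpha_s(X)$ and $\alpha_s(X^*)$ converge strongly on $\cK$ as $s\to\pm\infty$.
\end{itemize}
With the norm $\|X\|_\fB+\|\delta X\|_\fB+\|\partial X\|_\fL$, this is a Banach $*$-algebra on which $\beta_y$ acts strongly continuously. Put $\fA^+=\C^{2\times2}+\fA$. The limits $X_\pm$ of $\alpha_s(X)$ define homomorphisms on $\fA^+$. They commute with translations, so after Fourier transformation in $t$ they act by operator functions $X_\pm(\tau)$. The operator $\delta X$ has the limits $\partial_\tau X_\pm(\tau)$.

Let $X\in\fA$, let $c$ be an invertible matrix, and suppose $c+X$ is invertible on $\cK$. The identity
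\[
(c+X)^{-1}=c^{-1}-c^{-1}Xc^{-1}+c^{-1}X(c+X)^{-1}Xc^{-1}
\]
shows that $(c+X)^{-1}-c^{-1}$ lies in $\fB$ and satisfies (a). Property (b) follows from $\partial(c+X)^{-1}=-(c+X)^{-1}\partial X(c+X)^{-1}$. Property (c) holds because the limits of $c+X$ and of its adjoint are bounded below. Hence, by contour integration, $\sgn$ maps piecewise $C^1$ paths of invertible self-adjoint elements of $-\sigma_3+\fA$ to piecewise $C^1$ paths in $-\sigma_3+\fA$. It commutes with $X\mapsto X_\pm$.

\begin{lemma}\label{stokes}
Let $X\in\fA^+$ and $Y\in\fA$, with $Y_-=0$ and $Y_+(\cdot)\in L^1(\R;\cB_1(\cH\otimes\C^2))$. Then
\[
\Tr(\delta X\,\partial Y-\delta Y\,\partial X)=\frac1{2\pi}\int_\R\tr\big(\partial_\tau X_+(\tau)\,Y_+(\tau)\big)\,d\tau .
\]
\end{lemma}
\begin{proof}
First let $Z$ be bounded, satisfy (c), and have $\partial Z=\sum s_n(y_n,\cdot)x_n\in\cB_1(\cK)$. Then $Z_+-Z_-=\int\alpha_s(\partial Z)\,ds$ weakly. Test this on vectors with bounded Fourier transform and use Plancherel's theorem in $s$. The result is $(Z_+-Z_-)(\tau)=2\pi\sum s_n(\hat y_n(\tau),\cdot)\hat x_n(\tau)$. Therefore
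\begin{equation}\label{bd}
\tr(\partial Z)=\frac1{2\pi}\int\tr\big(Z_+(\tau)-Z_-(\tau)\big)\,d\tau .
\end{equation}

Both sides of the assertion are continuous in $X$. After mollifying $y\mapsto\beta_y(X)$, we may assume that this map is smooth in $\fA^+$. The function $\Tr(\beta_y(Y)\beta_y(\partial X))$ is constant in $y$. Differentiation gives $\Tr(\delta Y\,\partial X)=-\Tr(Y\,\partial\delta X)$. So the left-hand side of the assertion is $\Tr\partial(\delta X\,Y)$. Apply \eqref{bd} to $Z=\Pi_n\,\delta X\,Y\,\Pi_n$, noting that $\Pi_n$ commutes with translations. Then let $n\to\infty$ by dominated convergence.
\end{proof}

A \emph{symmetry} is a self-adjoint $J\in-\sigma_3+\fA$ with $J^2=1$. Define
\[
\ch(J)=\frac i2\Tr(J\,\delta J\,\partial J).
\]
Along a $C^1$ path of symmetries, $\dot J$, $\delta J$ and $\partial J$ all anticommute with $J$. A product of these three, in any order, therefore has trace zero. By the Leibniz rule and cyclicity,
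\[
\frac d{dr}\Tr(J\,\delta J\,\partial J)=\Tr(J\,\delta\dot J\,\partial J)+\Tr(J\,\delta J\,\partial\dot J)=\Tr\big(\delta J\,\partial(\dot JJ)-\delta(\dot JJ)\,\partial J\big).
\]
If $\dot J_-=0$ and $\dot J_+(\cdot)\in L^1(\R;\cB_1)$, Lemma \ref{stokes} gives
\begin{equation}\label{var}
\frac d{dr}\ch(J)=\frac i{4\pi}\int_\R\tr\big(J_+\,\partial_\tau J_+\,\dot J_+\big)(\tau)\,d\tau .
\end{equation}

\subsection{Proof of Theorem \ref{T1}.}\label{ss2}
Fix $0<b<a<E$ and a phase $u$ of width $a$. We use Whitney's theorem that a smooth even function is a smooth function of $x^2$.

\smallskip
\noindent\emph{Step 1: $f(\bQ)\in\fA$ for $f\in C_0^\infty((-a,a))$.}
Write $f(\bQ)=(\bQ-i)^{-1}f_1(\bQ)(\bQ-i)^{-1}$ with $f_1\in C_0^\infty$. Since $\beta_y(\bQ)=\bQ+y\sigma_2$ is a bounded perturbation of $\bQ$, this shows that $f(\bQ)\in\fB$ and that (a) holds.

If $h\in C_0^\infty((-E,E))$ is even, comparability of $(\bH_2,\bH_1)$ says that $[\sigma_2,h(\bQ)]\in\cB_1(\cK)$. From $2\bP=\sigma_2\bQ+\bQ\sigma_2$ we obtain
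\begin{equation}\label{key}
\begin{split}
2[\bP,h(\bQ)]&=[\sigma_2,h(\bQ)]\bQ+\bQ[\sigma_2,h(\bQ)],\\
2[\bP,\bQ h(\bQ)]&=[\sigma_2,\bQ^2h(\bQ)]+\bQ[\sigma_2,h(\bQ)]\bQ .
\end{split}
\end{equation}
Both right-hand sides lie in $\fL$. Splitting $f$ into even and odd parts proves (b).

Next we show that \eqref{C} is automatic if $E=\infty$. By (b), $\alpha_s(f(\bQ))-f(\bQ)$ lies in $\fL\cap\fB$. Such an operator $X$ is the norm limit of the trace class operators $\Pi_nX\Pi_n$, so it is compact. As $a$ is arbitrary, $\alpha_s((\bQ-i)^{-1})-(\bQ-i)^{-1}$ is compact. Hence $\alpha_s(\bA)-\bA$ is compact from $\cK_1$ to $\cK_{-1}$. It follows that $\int|\varphi(t)|^2(A(t+s)-A(t))\,dt$ is compact from $\cH_1$ to $\cH_{-1}$ for each $\varphi\in C_0^\infty(\R)$. By continuity so is every $A(t)-A_-$, and this is \eqref{C}.

By Lemma \ref{cpt}, $f(\bQ)-\Op(f(q))$ is compact. Translates of a compact operator tend to zero strongly, and $\alpha_s(\bU^{k})\to U_\pm^{k}$ strongly. Thus (c) holds, and $f(\bQ)_\pm(\tau)=f(q(A_\pm,\tau))$.

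\smallskip
\noindent\emph{Step 2: the trace is a Chern character.}
Let $\phi$ be smooth, real and odd, with $\phi=\pi$ on $[b,\infty)$. Write $1+\cos\phi(x)=k(x^2)$. Since $\sigma_3$ anticommutes with $\bQ$, Step 1 shows that
\[
J=\sigma_3\cos\phi(\bQ)+\sin\phi(\bQ)
\]
is a symmetry. The sum of its two diagonal blocks is the trace class operator $\Gamma=k(\bH_1)-k(\bH_2)$. Also $J+\sigma_3=(J+\sigma_3)\chi(\bQ)$ for a suitable $\chi\in C_0^\infty((-a,a))$, so $\partial J\in\fT$.

We compute $\Tr(e_y\partial J)$ in two ways. The projection $\Pi_n$ commutes with $\bP$ and with the matrices, and $e_y\bP=(\bP-y)e_y$. Hence
\[
\Tr(e_y\partial J)=\lim_n\,i\tr\big(\Pi_ne_y[\bP,\Gamma]\Pi_n\big)=-iy\tr(e_y\Gamma).
\]
On the other hand $\partial J=-J\,\partial J\,J$, so
\[
\Tr(e_y\partial J)=\tfrac12\Tr\big((e_y-Je_yJ)\partial J\big)=\tfrac12\Tr\big(Je_y(\beta_y(J)-J)\partial J\big).
\]
Dividing by $y$ and letting $y\to0$ gives
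\begin{equation}\label{charge}
\tr\big(k(\bH_1)-k(\bH_2)\big)=\ch(J).
\end{equation}

\smallskip
\noindent\emph{Step 3: a homotopy.}
Let $j=\sigma_3\cos\phi(q)+\sin\phi(q)$. It equals $-\sigma_3$ outside the disc of radius $b$, so
\[
j(\nu,\tau)=-\sigma_3+\sum_{n\in\Z}(u(\nu)^n-1)\,j_n(\tau).
\]
Here the $j_n$ are supported in $[-b,b]$ and decay rapidly in $n$ in every $C^l$ norm. For a unitary $W$ on $\cH$, put $j[W]=-\sigma_3+\sum(W^n-1)j_n(\bP)$. This operator is self-adjoint, has square $1$, and commutes with translations. By Step 1, $J_\pm=j[U_\pm]$, where $U(t)=u(A(t))$. Fix a smooth real function $\theta(t)$, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$, and set
\[
M(W)=j[U_-]+\theta\,\big(j[W]-j[U_-]\big)\,\theta .
\]

For $r\in\Rb$, let $J^r$ be the analogue of $J$ for the stopped path $t\mapsto A(\min(t,r))$. This path satisfies Hypothesis \ref{h} and \eqref{C}. The corresponding operators $\bQ^r$ are continuous in $\cB(\cK_1,\cK)$, so $J^r$ is norm continuous in $r$. We have $J^{-\infty}=j[U_-]$ and $J^{\infty}=J$. We do not claim that $J^r\in\fA^+$ for finite $r$.

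The operator $K^r=J^r-M(U(r))$ is compact. Indeed, by Lemma \ref{cpt} and compactness of $[\theta,j_n(\bP)]$, it agrees modulo compact operators with $\sum c_n(t)j_n(\bP)$, where
\[
c_n(t)=U(\min(t,r))^n-U_-^n-\theta(t)^2\big(U(r)^n-U_-^n\big).
\]
Each $c_n$ is a continuous $\cB_\infty(\cH)$-valued function that vanishes at $\pm\infty$, so each term is compact. Moreover $K^r$ is norm continuous in $r$, and $K^{-\infty}=0$.

Identify $\Rb$ with $[0,1]$. Approximate $U$ by $\widetilde U$ as in Lemma \ref{appr}, with $w(\widetilde U)=w(U)$. Approximate $K^r$ by a piecewise linear path $\widetilde K^r$ that starts at $0$ and consists of self-adjoint finite rank operators built from vectors in $C_0^\infty(\R;\cH_1)\otimes\C^2$. For close enough approximations,
\[
S_r=M(\widetilde U(r))+\widetilde K^r\quad\text{satisfies}\quad\|S_r-J^r\|\le1/2 .
\]

The path $S_r$ is piecewise $C^1$ in $-\sigma_3+\fA$. For (a), the operators $\widetilde U^n-1$ are piecewise $C^1$ in $\cB(\cH_{-1},\cH_1)$, with bounds polynomial in $n$. For (b), the same is true of $\widetilde U^n-U_-^n$ in $\cB_1$, while the trace norms of $\theta'j_n(\bP)$ and $j_n(\bP)\theta'$ on $L^2(\R)\otimes\C^2$ decay rapidly. The limits in (c) are $(S_r)_-=j[U_-]$ and $(S_r)_+=j[\widetilde U(r)]$.

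Continue the path along the segment from its last point to $J$. On this segment it stays within distance $1/2$ of $J$, and both limits are constant. Applying $\sgn$ gives a piecewise $C^1$ path of symmetries from $j[U_-]$ to $J$, with the same limits as $S_r$. Since $\partial j[U_-]=0$, we have $\ch(j[U_-])=0$. Integrate \eqref{var} along the path, and apply \eqref{oneform} to $\widetilde U$ for each $\tau$ and each matrix entry. This yields
\begin{equation}\label{chern}
\ch(J)=\frac i{4\pi}\iint\tr_{\C^2}\big(j\,\partial_\tau j\,\partial_\nu j\big)\,\xi(\nu)\,d\nu\,d\tau .
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.}
In polar coordinates $(\nu,\tau)=(\varrho\cos\omega,\varrho\sin\omega)$,
\[
j=\sin\phi(\varrho)\,(\sigma_1\cos\omega+\sigma_2\sin\omega)+\sigma_3\cos\phi(\varrho).
\]
Hence $\tr_{\C^2}(j\,\partial_\tau j\,\partial_\nu j)=-2i\varrho^{-1}\phi'(\varrho)\sin\phi(\varrho)=4ik'(\varrho^2)$. By \eqref{charge} and \eqref{chern},
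\begin{equation}\label{final}
\tr\big(k(\bH_2)-k(\bH_1)\big)=\frac1\pi\iint k'(\nu^2+\tau^2)\,\xi(\nu)\,d\nu\,d\tau=\int_0^\infty k'(\lambda)\,\bar\xi(\lambda)\,d\lambda .
\end{equation}
Here $\bar\xi(\lambda)=\frac1{2\pi}\int_0^{2\pi}\xi(\lambda^{1/2}\cos\omega)\,d\omega$ is the right-hand side of \eqref{Push}.

Choose $\phi$ with $0<\phi<\pi$ on $(0,b)$, and let $k_0$ be the corresponding function $k$. For real $h\in C_0^\infty((0,b^2))$ and small $\varepsilon$, the function $k_0+\varepsilon h$ also arises from some $\phi$. By \eqref{final}, $\xi(\,\cdot\,;\bH_2,\bH_1)-\bar\xi$ is therefore constant on $(0,b^2)$. The constant is zero, by \eqref{final} for $k_0$ and because $\int_0^\infty k_0'=-2$. Letting $b\uparrow E$ completes the proof.\qed

\subsection{Proof of \eqref{TF} and of Theorem \ref{T2}.}
By Theorem \ref{T1}, \eqref{TF} holds for compactly supported $f$. Apply it to the partial sums of the dyadic series in Section \ref{s4}. The left-hand sides converge because the series converges in trace norm. The right-hand sides converge by dominated convergence, because $\int\jb\nu^{-m-1}|\xi|<\infty$. This completes the proof of Theorem \ref{T3}.

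\begin{proof}[Proof of Theorem \ref{T2}]
Let $g=g_{-1}$. The resolvent difference is trace class for all $z$ by the resolvent identity. By Krein's theorem \cite[Ch.~8]{Ya92}, $(\bH_2,\bH_1)$ is comparable on $\R$, and the trace of the resolvent difference is $-\int_0^\infty\xi(\lambda;\bH_2,\bH_1)(\lambda-z)^{-2}d\lambda$.

Let $\xi_0\circ g^{-1}$ be the integrable spectral shift function of the pair $(g(A_+),g(A_-))$. Then $\int\jb\nu^{-3}|\xi_0|<\infty$. Whenever $h\circ g^{-1}\in C^\infty([-1,1])$, the operator $h(A_+)-h(A_-)$ is trace class with trace $\int h'\xi_0$. This applies to test functions, to $\vartheta$, and to $g_z$. So Theorem \ref{T1} applies, and $\xi=\xi_0+N$ for a constant $N$. Using \eqref{Push}, Fubini's theorem and $g_z'(\nu)=-z(\nu^2-z)^{-3/2}$, we obtain
\[
\tr\big((\bH_2-z)^{-1}-(\bH_1-z)^{-1}\big)=-\frac12\int\frac{\xi(\nu)\,d\nu}{(\nu^2-z)^{3/2}}=\frac1{2z}\int g_z'\xi_0\,d\nu+\frac Nz .
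\]

The path $U_0(s)=\exp i\big((1-s)\vartheta(A_-)+s\vartheta(A_+)\big)$ has the same endpoints as $U=u(A(\cdot))$. Its winding is $\tr(\vartheta(A_+)-\vartheta(A_-))=\int\vartheta'\xi_0$. By \eqref{norm}, $2\pi N=w(U)-w(U_0)\in2\pi\Z$.

Finally we use two results of Lesch \cite[Propositions~2.2 and 3.4]{Le05}. Under Hypothesis \ref{h}, $g(A(t))$ is norm continuous in $t$. If $A(t)-A_-$ is $A_-$-compact, then $g(A(t))-g(A_-)$ is compact. In that case $\vartheta(A(t))$ is a continuous path in the affine space $\vartheta(A_-)+\cB_\infty$, so it can be deformed linearly to the segment. Then $w(U)=w(U_0)$ and $N=0$.
\end{proof}

\section{Computation of the Spectral Shift Function}\label{s6}

Assume the hypotheses of Theorem \ref{T3}\,$(i)$, and let $h,\chi\in C_0^\infty((-E,E))$. Then
\begin{equation}\label{BS}
\int h\chi\,\xi\,d\nu=\lim\sum_n\tr\Big(h(A(t_{n-1}))\big[A(t_n)-A(t_{n-1})\big]\chi(A(t_n))\Big)
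\end{equation}
as the partition of $\Rb$ is refined. To see this, put $h_1(\nu)=\nu h(\nu)$ and $\chi_1(\nu)=\nu\chi(\nu)$. We have
\[
h(S)(T-S)\chi(T)=h(S)\big(\chi_1(T)-\chi_1(S)\big)-h_1(S)\big(\chi(T)-\chi(S)\big).
\]
By \eqref{oneform}, the sums converge to $\int(h\chi_1'-h_1\chi')\xi=\int h\chi\xi$. Formula \eqref{BS} is a Stieltjes form of the Birman--Solomyak formula $\int h\xi=\int\tr(A'(t)h(A(t)))\,dt$. It links $\xi$ to the path integrals in \cite{CLPS22,FK26}.

We now return to the model of \cite{CGG16}, with no product structure and no regularity in $x$. The scalar case with regular fields goes back to \cite{BGGSS87}.

\begin{theorem}
Let $\Phi(t,\cdot)$, $t\in\Rb$, be Hermitian matrix functions on $\R$. Suppose that $t\mapsto\Phi(t,\cdot)$ is continuous in $L^2(\R)+L^\infty(\R)$ and that its increments have bounded variation in $L^1(\R)$. Let $A(t)=-i\,d/dx+\Phi(t,\cdot)$ on $W^{1,2}$. Then \eqref{Vm} holds for all $m>1$, and for a.e.\ $\nu\in\R$, a.e.\ $\lambda>0$ and all $z\in\C\setminus[0,\infty)$,
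\begin{align*}
\xi(\nu;A_+,A_-)=\xi(\lambda;\bH_2,\bH_1)&=z\tr\big((\bH_2-z)^{-1}-(\bH_1-z)^{-1}\big)\\
&=\frac1{2\pi}\int_\R\tr\big(\Phi(\infty,x)-\Phi(-\infty,x)\big)\,dx .
\end{align*}
\end{theorem}
\begin{proof}
Let $D=-i\,d/dx$. Potentials in $L^2+L^\infty$ are infinitesimally $D$-bounded, and Hypothesis \ref{h} holds. For a matrix function $Y\in L^1$, factorization into Hilbert--Schmidt operators gives $\|\jb D^{-1}Y\jb D^{-1}\|_1\le C\|Y\|_{L^1}$ and
\[
\tr\big(h(D)Y\chi(D)\big)=\frac1{2\pi}\int h\chi\,d\nu\int\tr Y(x)\,dx .
\]
So Proposition \ref{P}\,$(ii)$ applies with $p=1$.

The map $t\mapsto\jb D\chi(A(t))$ is norm continuous. Hence $\chi(A(t_n))$ may be replaced by $\chi(A(t_{n-1}))$ in \eqref{BS}. As in \cite{CGG16}, $A(t)=\Psi D\Psi^*$, where $\Psi$ is a unitary solution of $\Psi'=-i\Phi(t,\cdot)\Psi$. Conjugation by $\Psi$ does not change $\tr Y(x)$. The sum in \eqref{BS} therefore telescopes and gives the stated value of $\xi$. The other equalities follow from \eqref{Push} and \eqref{TF}.
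\end{proof}

\section{The Witten Index}\label{s7}

Existence of a symmetric mean of $\xi$ at zero suffices for the Witten index. This is weaker than the Lebesgue point conditions of \cite{CGPST17,CLPS22}.

\begin{theorem}
Suppose that $\xi_*=\lim_{\varepsilon\downarrow0}(2\varepsilon)^{-1}\int_{-\varepsilon}^\varepsilon\xi(\nu)\,d\nu$ exists. Then
\[
\lim_{s\to\infty}\tr\big(f(s\bH_1)-f(s\bH_2)\big)=f(0)\,\xi_*
\]
in each of two cases: under the hypotheses of Theorem \ref{T1}, for all $f\in C_0^\infty(\R)$; and under \eqref{Vm}, for all $f$ as in Theorem \ref{T3}\,$(ii)$. In particular, under \eqref{Vm}, the heat kernel regularized Witten index of $\bD$ and the one regularized by $k$th powers of the resolvent, $2k\ge m$, exist and equal $\xi_*$.
\end{theorem}
\begin{proof}
Put $G(\nu)=-\pi^{-1}\int f'(\nu^2+\tau^2)\,d\tau$. This function is even and $\int G=f(0)$. It has compact support in the first case, and $|G|+|\nu G'|\le C\jb\nu^{-m-1}$ in the second. For large $s$ the trace equals $\int s^{1/2}G(s^{1/2}\nu)\xi(\nu)\,d\nu$. For fixed small $\varepsilon$, the contribution of $|\nu|>\varepsilon$ tends to zero. With $\Xi(y)=\int_{-y}^y\xi$, integration by parts turns the rest into
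\[
o(1)-\int_0^{\varepsilon s^{1/2}}G'(y)\,s^{1/2}\,\Xi(s^{-1/2}y)\,dy .
\]
By dominated convergence this tends to $-2\xi_*\int_0^\infty yG'(y)\,dy=f(0)\xi_*$.
\end{proof}

\begin{remark}
Suppose \eqref{C} holds and $A_\pm$ are invertible. For a phase of small width, $U(t)-1$ is compact and vanishes at $\pm\infty$. By Lemma \ref{cpt}, $\bD$ is Fredholm, and Theorem \ref{T1} applies for small $E$. It says that the index of $\bD$ is $w(U)/2\pi$, which is the spectral flow. Thus Theorem \ref{T1} contains the Robbin--Salamon theorem.\hfill$\diamond$
\end{remark}

\appendix
\section{Counterexamples}\label{sA}

\subsection{The Integer $N$.}
On $\ell^2(\Z)$ let $A_-e_n=ne_n$, $R_0e_n=e_{-n}$ and $R_1e_n=e_{1-n}$. The unitaries $W_s=e^{i\pi s(1-R_1)/2}e^{i\pi s(1-R_0)/2}$ are smooth in $\cB(\cH_1)$. They join $1$ to the shift $W_1=R_1R_0$, and $W_1^*A_-W_1=A_-+1$. Follow $A_-+s$ and then $W_{1-s}^*A_-W_{1-s}$, $0\le s\le1$. This is a loop, so $A_+=A_-$.

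Since $\jb{A_-}^{-2}\in\cB_1$, Proposition \ref{P}\,$(i)$ applies with $p=3$, and both sides of \eqref{PTF} are defined. The winding is $\sum_n(\vartheta(n+1)-\vartheta(n))=2\pi$ on the first leg. It is $0$ on the second, where $\det u(A(t))$ is constant. Thus $\xi=N=1$.

\subsection{Condition \eqref{C} for Finite $E$.}
On $\ell^2(\Z)$ let $A_-$ and $A_+$ be diagonal, with entry $1$ for $n>0$ and $-1$ for $n<0$, and with $A_\pm e_0=\pm e_0$. They are unitarily equivalent, so a norm continuous path with $A(t)^2=1$ joins them. Let this path be constant outside $[0,\varepsilon]$.

As $\varepsilon\to0$, $\bD$ converges in $\cB(W^{1,2},L^2)$ to the direct sum of $d/dt+\sgn t$ and copies of $d/dt\pm1$. So $\bD$ is Fredholm of index $1$ for small $\varepsilon$. For small $E$ both pairs are comparable, and $\xi(\,\cdot\,;\bH_2,\bH_1)=1$ on $(0,E^2)$. But $u(A(t))=1$ for all $t$, so \eqref{norm} gives $\xi=0$.

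\subsection{Norm Resolvent Continuity.}
On $\C^2$ let $A_0(t)=e^{-i\gamma(t)\sigma_2}\sigma_3e^{i\gamma(t)\sigma_2}$, where $\gamma(t)=\sqrt2\min(\max(t,0),3\pi/4)$. With $x=e^{-i\gamma\sigma_2}y$, the equation $x'+A_0x=0$ becomes $y'=-(\sigma_3-i\gamma'\sigma_2)y$. On $[0,3\pi/4]$ it has the solution $y=(\sqrt2\sin t,\cos t+\sin t)$, which runs from $(0,1)$ to $(1,0)$ and so extends to an $L^2$ solution. Thus the Fredholm operator $d/dt+A_0$ has a kernel spanned by a real function $x$. Its adjoint has the kernel spanned by $\sigma_2x$, which is orthogonal to $x$.

Let $A(t)=\bigoplus_{n\ge1}2^nA_0(2^nt)$, and let $\bD$ be the direct sum of the corresponding operators. Then $A(t)^2$ is constant. The resolvent of $A(t)$, and every $\psi(A(t))$, is continuous and of bounded variation in trace norm. For $f\in C_0^\infty(\R)$ and large $n$, however, the $n$th block of $f(\bH_2)-f(\bH_1)$ has norm $|f(0)|$. So this operator is not even compact if $f(0)\ne0$.

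\subsection{The Power of the Resolvent.}
Let $0<2k<p-1$. On $\ell^2(\mathbb N)$ take $A(t)=\operatorname{diag}(a_n)+\theta(t)$, where $a_n=n^{1/(2k+1)}$ and $\theta$ increases smoothly from $0$ to $1$. The hypotheses of Proposition \ref{P}\,$(i)$ hold, since $\sum a_n^{-p}<\infty$. In the $n$th summand, $\xi$ is the indicator function of $(a_n,a_n+1)$. By \eqref{TF}, the $n$th block of $(\bH_1+1)^{-k}-(\bH_2+1)^{-k}$ has trace at least $c\,a_n^{-2k-1}=c/n$. The full operator is therefore not trace class.

\end{document}
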